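\documentclass[aip,jmp,amssymb,amsmath]{revtex4-1}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the connection between time reversal and optimal control of time-inhomogeneous diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Zhang proved, for Brownian and for Langevin dynamics, that the reverse
process of Crooks' fluctuation theorem, read backwards in time, is the optimally
controlled process behind the zero variance estimator for Jarzynski's equality.
We give a short proof that covers both dynamics at once. One divergence identity
yields a fluctuation relation on path space. The theorem follows by applying
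this relation twice, the second time with the value function added to the
potential. The proof uses neither a time reversal formula nor Girsanov's
theorem, and it needs no ellipticity and no assumption on densities.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

A system driven by a time-dependent potential lags behind equilibrium, yet the
work done on it obeys exact identities. Jarzynski's
equality~\cite{jarzynski} recovers a free energy difference from an exponential
average of the work, and Crooks' theorem~\cite{crooks} compares the driven
process with a reverse process that runs through the protocol in the opposite
order. The variance of the exponential average can be removed entirely by an
optimal control force and a suitable initial distribution.~\cite{hsz}
Zhang~\cite{zhang} found that this controlled process is the time reversal of
the reverse process.

Our aim is a simple proof of this result, that is, of Theorems 2 and 4 of
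Ref.~\onlinecite{zhang}. The relative entropy estimates in that paper are
independent of it and are not treated here. We describe the result for Brownian
dynamics first.

Fix $T,\beta>0$. Let $V$, $J$ and $\sigma$ be smooth functions on
$\R^n\times[0,T]$ with values in $\R$, $\R^n$ and $\R^{n\times m}$, and put
$\gamma=\sigma\sigma^\top$. With
\begin{equation}
  b^\pm=\pm J-\gamma\nabla V+\beta^{-1}\nabla\cdot\gamma\,,
  \label{drifts}
\end{equation}
the forward process $X$ and the reverse process $X^R$ solve the stochastic
differential equations (SDEs)
\begin{align}
  dX(s)&=b^+(X(s),s)\,ds+\sqrt{2\beta^{-1}}\,\sigma(X(s),s)\,dw(s)\,,
  \label{forward}\\
  dX^R(s)&=b^-(X^R(s),T-s)\,ds+\sqrt{2\beta^{-1}}\,\sigma(X^R(s),T-s)\,dw(s)
  \label{reverse}
\end{align}
on $[0,T]$, where $w$ is a Brownian motion in $\R^m$. One assumes that
\begin{equation}
  \dv\big(\ee^{-\beta V}J\big)=0\,,\qquad
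  Z(T):=\int_{\R^n}\ee^{-\beta V(x,T)}\,dx<\infty\,,
  \label{standing}
\end{equation}
and starts $X^R$ from the Gibbs measure
$d\nu_T^\infty=Z(T)^{-1}\ee^{-\beta V(x,T)}dx$. The result
(Theorem~\ref{thm-brownian}) is that the time reversal $X^{R,-}(s)=X^R(T-s)$ has
the law of a forward process with the extra drift $-2\gamma\nabla U$, where $U$
is the value function of the control problem \eqref{value} below.

The proof rests on the substitution
\begin{equation}
  \widetilde V=V+U\,,\qquad \widetilde J=J-\gamma\nabla U\,.
  \label{shift}
\end{equation}
It leaves the reverse process unchanged and turns the forward process into the
controlled one. Moreover, the Hamilton-Jacobi-Bellman (HJB) equation for $U$
says exactly that the work associated with $(\widetilde V,\widetilde J)$
vanishes. Zhang's theorem is therefore a fluctuation relation with zero work.
Since the rank of $\sigma$ plays no role, the result for Langevin dynamics
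(Theorem~\ref{thm-langevin}) is a special case.

We now compare with earlier work. The proof in Ref.~\onlinecite{zhang} obtains an
SDE for $X^{R,-}$ from the time reversal theorem of Haussmann and
Pardoux.~\cite{hp} The drift of this SDE contains the density of $X^R$, which is
assumed to be smooth and positive. That density is matched with $U$ through the
Fokker-Planck equation and a logarithmic transformation, and the initial law is
found from the Feynman-Kac formula. The argument is then repeated for Langevin
dynamics. A second proof can be assembled from two different changes of measure:
the fluctuation relation on path space,~\cite{crooks,cg,hsz} and the description
of the optimally controlled law by Girsanov's
theorem.~\cite{mn,hsz,raginsky} The work for a field $J$ that violates
\eqref{standing} is the escorted work of Vaikuntanathan and
Jarzynski,~\cite{vj} and fluctuation relations that allow such fields appear in
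Refs.~\onlinecite{cg,zkd,vargas,he}. Ref.~\onlinecite{vargas} derives one from
Girsanov's theorem in both time directions together with a time reversal
formula. The closest recent work is that of He et al.,~\cite{he} who treat
general Markov generators by means of Doob transforms. Their composition rule for
reversals and Doob transforms contains the drift identities of our
Lemma~\ref{lemma-shift}.

Thus our fluctuation relation (Proposition~\ref{prop-fluct}) is a known formula.
Two devices in its proof are also borrowed: differentiating an integral of
solutions to backward equations,~\cite{hp,gj,hsz} and testing against
exponentials of time integrals.~\cite{hsz} The contribution of this paper is to
do without the second change of measure. We prove the fluctuation relation from
a single divergence identity, for a class of pairs $(V,J)$ that is closed under
both the substitution \eqref{shift} and multiplication by a cutoff. The first
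closure property replaces Girsanov's theorem and the time reversal theorem. The
second removes all growth conditions on the coefficients.

Section~\ref{sec-brownian} contains the whole proof, in the notation of Brownian
dynamics. Section~\ref{sec-langevin} specializes it to Langevin dynamics, and
Appendix~\ref{app-jarzynski} reads off the zero variance property.

We end the introduction with notation and two textbook facts. We write
$(\nabla\cdot\gamma)_i=\sum_j\partial_{x_j}\gamma_{ij}$ and
$\gamma:\nabla^2=\sum_{i,j}\gamma_{ij}\partial_{x_i}\partial_{x_j}$. A function
$f$ on $\R^n\times[0,T]$ is in $C^{1,0}$ if $f$ and $\nabla f$ are continuous,
and in $C^{2,1}$ if $\nabla^2f$ and $\partial_sf$ are continuous as well. The
path space is $\Omega=C([0,T],\R^n)$. All SDEs below have locally Lipschitz
coefficients, so their solutions exist and are pathwise unique up to explosion.
Paths that explode by time $T$ contribute zero to expectations. For the SDE
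$dY=b(Y,s)\,ds+\sqrt{2\beta^{-1}}\sigma(Y,s)\,dw$ we use the following, neither
of which requires ellipticity.
\begin{enumerate}
\item[(F1)] \emph{Backward equation} (Ref.~\onlinecite[Theorem 2.9.10]{krylov}).
Let $b$, $\sigma$ and a real function $k$ be bounded and continuous, together
with their first and second derivatives in $x$. Then
$f(x,s)=\E\big(\exp\int_s^Tk(Y(t),t)\,dt\,\big|\,Y(s)=x\big)$ is in $C^{2,1}$
and
\[
  \partial_sf+b\cdot\nabla f+\beta^{-1}\gamma:\nabla^2f+kf=0\,.
\]
The sign of $k$ is immaterial, since adding a constant $\lambda$ to $k$
multiplies $f$ by $\ee^{\lambda(T-s)}$.
\item[(F2)] \emph{Stability} (Gronwall's inequality). Let $b$, $b_\epsilon$ and
$\sigma$ be bounded and Lipschitz in $x$, uniformly in $s$, and let
$b_\epsilon\to b$ uniformly. Then the solutions with the same initial point and
noise satisfy $\E\max_s|Y_\epsilon(s)-Y(s)|^2\to0$.
\end{enumerate}

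\section{Time-inhomogeneous Brownian dynamics}
\label{sec-brownian}

Section~\ref{subsec-processes} records the effect of the substitution
\eqref{shift}, Section~\ref{subsec-fluct} proves the fluctuation relation, and
Section~\ref{subsec-control} combines the two.

\subsection{Forward and reverse processes}
\label{subsec-processes}

Throughout, $\sigma$ is smooth and may have any rank. By a \emph{pair} we mean
any $(V,J)$ with $V\in C^{2,1}$ and $J\in C^{1,0}$. Condition \eqref{standing} is
not imposed until Section~\ref{subsec-control}. A pair determines the drifts
\eqref{drifts}, the processes \eqref{forward} and \eqref{reverse}, the operators
\begin{equation}
  \mathcal L^\pm f=b^\pm\cdot\nabla f+\beta^{-1}\gamma:\nabla^2f
  =\pm J\cdot\nabla f
   +\beta^{-1}\ee^{\beta V}\dv\big(\ee^{-\beta V}\gamma\nabla f\big)\,,
  \label{generators}
\end{equation}
and the work rate
\begin{equation}
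  c=\partial_sV+J\cdot\nabla V-\beta^{-1}\dv J
   =\partial_sV-\beta^{-1}\ee^{\beta V}\dv\big(\ee^{-\beta V}J\big)\,.
  \label{rate}
\end{equation}

\begin{lemma}
\label{lemma-shift}
Let $(V,J)$ be a pair and $U\in C^{2,1}$. Then $(\widetilde V,\widetilde J)$ in
\eqref{shift} is a pair, with drifts and work rate
\[
  \widetilde b^-=b^-\,,\qquad
  \widetilde b^+=b^+-2\gamma\nabla U\,,\qquad
  \widetilde c=c+\partial_sU+\mathcal L^+U-|\sigma^\top\nabla U|^2\,.
\]
\end{lemma}
\begin{proof}
The regularity is clear, and \eqref{drifts} gives
$\widetilde b^\pm=b^\pm\mp\gamma\nabla U-\gamma\nabla U$. By \eqref{rate},
\[
  \widetilde c-c=\partial_sU
  +\big[J\cdot\nabla U-\gamma\nabla U\cdot\nabla V
        +\beta^{-1}\dv(\gamma\nabla U)\big]-\gamma\nabla U\cdot\nabla U\,,
\]
and the bracket equals $\mathcal L^+U$.
\end{proof}

\subsection{Fluctuation relation on path space}
\label{subsec-fluct}

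\begin{prop}
\label{prop-fluct}
For every pair $(V,J)$ and every Borel function $\Phi:\Omega\to[0,\infty)$,
\begin{equation}
\begin{split}
  &\int_{\R^n}\ee^{-\beta V(x,T)}\,
     \E\Big(\Phi(X^{R,-})\,\Big|\,X^R(0)=x\Big)\,dx\\
  &\qquad=\int_{\R^n}\ee^{-\beta V(x,0)}\,
     \E\Big(\Phi(X)\,\ee^{-\beta\int_0^Tc(X(s),s)\,ds}\,\Big|\,X(0)=x\Big)\,dx\,.
\end{split}
\label{fluct}
\end{equation}
\end{prop}
\begin{proof}
We make three routine reductions and then one computation.
\begin{enumerate}
\item \emph{Cutoff.} Continuous paths are bounded, so by monotone convergence we
may assume that $\Phi$ vanishes on all paths that leave some ball $\{|x|<r\}$.
Let $\chi$ be smooth, equal to $1$ on this ball, and compactly supported in a
larger open ball $B$. Replacing $V,J,\sigma$ by $\chi V,\chi J,\chi\sigma$ does
not affect $V$, $c$ or the two processes until they leave $\{|x|<r\}$. Hence it
changes neither side of \eqref{fluct}, and only points $x\in B$ contribute. It
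therefore suffices to prove \eqref{fluct} with both integrals taken over $B$,
when $V,J,\sigma$ vanish for $x$ outside a compact subset of $B$.

\item \emph{Test functions.} Both sides now define finite measures on $\Omega$.
The bounded functions
\[
  \Phi_a(\omega)=\exp\int_0^Ta(\omega(s),s)\,ds\,,\qquad
  a\in C_c^\infty(\R^n\times[0,T])\,,
\]
include $1$ and are closed under products. They generate the Borel
$\sigma$-field, because $\varphi(\omega(t))$ is a pointwise limit of functions
$\ln\Phi_a(\omega)$ for each $\varphi\in C_c^\infty(\R^n)$ and $t\in[0,T]$. By
the monotone class theorem, it suffices to take $\Phi=\Phi_a$.

\item \emph{Smoothing.} Mollify $V$ and $J$ in $x$. As the radius of the
mollifier tends to zero, the supports stay inside $B$, and $V$, $b^\pm$ and $c$
converge uniformly. The limiting drifts are Lipschitz in $x$, so both sides of
\eqref{fluct} converge, by (F2) and bounded convergence. We may thus assume that
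$b^\pm$ and $c$ have continuous derivatives in $x$ of all orders.

\item \emph{Computation.} Define
\begin{align*}
  f(x,s)&=\E\Big(\exp\int_s^T(a-\beta c)(X(t),t)\,dt\,\Big|\,X(s)=x\Big)\,,\\
  h(x,s)&=\E\Big(\exp\int_{T-s}^Ta(X^R(t),T-t)\,dt\,\Big|\,X^R(T-s)=x\Big)\,.
\end{align*}
By (F1), applied to \eqref{forward} and to \eqref{reverse},
\[
  \partial_sf=-\mathcal L^+f-(a-\beta c)f\,,\qquad
  \partial_sh=\mathcal L^-h+ah\,.
\]
The terms with $a$ cancel in the derivative of $fh$, and \eqref{generators} and
\eqref{rate} give
\begin{align*}
  \partial_s\big(\ee^{-\beta V}fh\big)
  &=\ee^{-\beta V}\big(f\mathcal L^-h-h\mathcal L^+f\big)
     -fh\dv\big(\ee^{-\beta V}J\big)\\
  &=\dv\Big(\ee^{-\beta V}
     \big[\beta^{-1}\gamma(f\nabla h-h\nabla f)-fhJ\big]\Big)\,.
\end{align*}
The vector field on the right has compact support in $B$, so
$\int_B\ee^{-\beta V}fh\,dx$ does not depend on $s$. Since
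$f(\cdot,T)=h(\cdot,0)=1$, we obtain
\[
  \int_B\ee^{-\beta V(x,T)}h(x,T)\,dx=\int_B\ee^{-\beta V(x,0)}f(x,0)\,dx\,,
\]
which is the required identity for $\Phi_a$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Time reversal of reverse process and optimal control}
\label{subsec-control}

From now on $V$ and $J$ are smooth and satisfy \eqref{standing}, so that
$c=\partial_sV$. The control problem of Ref.~\onlinecite{zhang} is
\begin{equation}
  U(x,t)=\inf_u\E\Big(\int_t^T\Big[\partial_sV(X^u(s),s)+\frac14|u_s|^2\Big]ds
  \,\Big|\,X^u(t)=x\Big)\,,
  \label{value}
\end{equation}
where $u$ is adapted and
\begin{equation}
  dX^u(s)=\big(b^++\sigma u_s\big)(X^u(s),s)\,ds
  +\sqrt{2\beta^{-1}}\,\sigma(X^u(s),s)\,dw(s)\,.
  \label{controlled}
\end{equation}
In the setting of that paper, $U$ is a classical solution of the HJB equation.
The minimum of $(\sigma v)\cdot\nabla U+|v|^2/4$ over $v\in\R^m$ is
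$-|\sigma^\top\nabla U|^2$, so this equation reads
\begin{equation}
  \partial_sU+\mathcal L^+U-|\sigma^\top\nabla U|^2+\partial_sV=0\,,\qquad
  U(\cdot,T)=0\,.
  \label{hjb}
\end{equation}
The minimizer is the optimal feedback control~\cite{fs}
$u^*=-2\sigma^\top\nabla U$, and the controlled process is started from
\begin{equation}
  d\nu_0^*=\frac{\ee^{-\beta V(x,0)}}{Z(T)}\,
  \E\big(\ee^{-\beta W}\,\big|\,X(0)=x\big)\,dx\,,\qquad
  W=\int_0^T\partial_sV(X(s),s)\,ds\,.
  \label{nu-star}
\end{equation}
Equation \eqref{hjb} is the only property of $U$ that we use.

\begin{thm}
\label{thm-brownian}
Assume \eqref{standing}. Let $U\in C^{2,1}$ solve \eqref{hjb}, and put
$u^*=-2\sigma^\top\nabla U$. Suppose that $X$, $X^R$ and $X^{u^*}$ are defined on
all of $[0,T]$ for almost every initial point. Then $\nu_0^*$ is a probability
measure. If $X^R(0)\sim\nu_T^\infty$ and $X^{u^*}(0)\sim\nu_0^*$, then $X^{R,-}$
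and $X^{u^*}$ have the same law on $C([0,T],\R^n)$.
\end{thm}
\begin{proof}
Let $X^R(0)\sim\nu_T^\infty$. Proposition~\ref{prop-fluct} for the pair $(V,J)$
gives
\begin{equation}
  \E\,\Phi(X^{R,-})=\int_{\R^n}\frac{\ee^{-\beta V(x,0)}}{Z(T)}\,
  \E\big(\Phi(X)\,\ee^{-\beta W}\,\big|\,X(0)=x\big)\,dx\,.
  \label{first}
\end{equation}
Taking $\Phi$ to depend on the initial point only, we see that $\nu_0^*$ is the
law of $X^{R,-}(0)$.

Now take the pair $(\widetilde V,\widetilde J)$. By Lemma~\ref{lemma-shift} and
\eqref{hjb}, its reverse process is $X^R$, its forward process is $X^{u^*}$, its
work rate is zero, and $\widetilde V(\cdot,T)=V(\cdot,T)$. Hence
Proposition~\ref{prop-fluct} gives
\begin{equation}
  \E\,\Phi(X^{R,-})=\int_{\R^n}\frac{\ee^{-\beta\widetilde V(x,0)}}{Z(T)}\,
  \E\big(\Phi(X^{u^*})\,\big|\,X^{u^*}(0)=x\big)\,dx\,.
  \label{second}
\end{equation}
As $X^{u^*}$ does not explode, \eqref{second} says that $X^{R,-}$ has the law of
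$X^{u^*}$ started from $Z(T)^{-1}\ee^{-\beta\widetilde V(x,0)}dx$. This initial
distribution is then the law of $X^{R,-}(0)$, which is $\nu_0^*$.
\end{proof}

Two remarks relate these hypotheses to those of Ref.~\onlinecite{zhang}.

\begin{remark}
\label{rmk-hypotheses}
Theorem~\ref{thm-brownian} contains Theorem 2 of Ref.~\onlinecite{zhang}. That
the value function is a classical solution of \eqref{hjb} is part of the setting
there: it is quoted from control theory for Brownian dynamics and assumed for
Langevin dynamics. The existence of the three processes on $[0,T]$ is also part
of that setting. Since $\nu_T^\infty$ and $\nu_0^*$ have positive densities,
existence from these laws is the same as existence from almost every point. The
further assumptions made there, that $\gamma$ is uniformly positive definite and
that $X^R(s)$ has a smooth positive density, are not needed.
\end{remark}

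\begin{remark}
\label{rmk-density}
One can also start from the density assumption instead of \eqref{hjb}. Suppose
that $X$ and $X^R$ do not explode and that $X^{R,-}(s)$, with
$X^R(0)\sim\nu_T^\infty$, has a positive density $\rho(\cdot,s)$, where
$\rho\in C^{2,1}$. Define $U$ by $\rho=Z(T)^{-1}\ee^{-\beta(V+U)}$. This is the
function that Ref.~\onlinecite{zhang} identifies with the value function, and
$U(\cdot,T)=0$. Since $b^-=\widetilde b^-$, the Fokker-Planck equation of $X^R$
reads $0=\partial_s\rho+\dv(\rho\widetilde J)=-\beta\rho\,\widetilde c$. So $U$
solves \eqref{hjb}, and \eqref{second} holds. Taking $\Phi=1$ there and using
$\int\rho(x,0)\,dx=1$ shows that $X^{u^*}$ does not explode from almost every
point. All hypotheses of Theorem~\ref{thm-brownian} are therefore met.
\end{remark}

\section{Time-inhomogeneous Langevin dynamics}
\label{sec-langevin}

We write the Langevin equations in the form of Section~\ref{sec-brownian} and
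then apply Theorem~\ref{thm-brownian}.

\subsection{Forward and reverse processes}

Let $H(q,p,s)$ be a smooth Hamiltonian on $\R^n\times\R^n\times[0,T]$ with
$\mathcal Z(T)=\int\ee^{-\beta H(q,p,T)}\,dq\,dp<\infty$. Let
$\sigma(q,s)\in\R^{n\times m}$ be smooth and $\gamma=\sigma\sigma^\top$. The
controlled Langevin process solves
\begin{equation}
  dq^u=\nabla_pH\,ds\,,\qquad
  dp^u=\big(-\nabla_qH-\gamma\nabla_pH+\sigma u_s\big)\,ds
       +\sqrt{2\beta^{-1}}\,\sigma\,dw\,,
  \label{langevin-forward}
\end{equation}
with coefficients evaluated at $(q^u(s),p^u(s),s)$. The forward process $(q,p)$
is the case $u=0$, and we denote its generator by $\mathcal Q$. The reverse
process solves
\begin{equation}
  dq^R=-\nabla_pH\,ds\,,\qquad
  dp^R=\big(\nabla_qH-\gamma\nabla_pH\big)\,ds+\sqrt{2\beta^{-1}}\,\sigma\,dw\,,
  \label{langevin-reverse}
\end{equation}
with coefficients evaluated at $(q^R(s),p^R(s),T-s)$. It starts from
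$d\pi_T^\infty=\mathcal Z(T)^{-1}\ee^{-\beta H(q,p,T)}dq\,dp$.

\subsection{Time reversal of reverse process and optimal control}

The control problem is \eqref{value} with $H$ in place of $V$. Its HJB equation
is
\begin{equation}
  \partial_s\mathcal U+\mathcal Q\,\mathcal U
  -|\sigma^\top\nabla_p\mathcal U|^2+\partial_sH=0\,,\qquad
  \mathcal U(\cdot,\cdot,T)=0\,.
  \label{hjb-langevin}
\end{equation}
With $\mathcal W=\int_0^T\partial_sH(q(s),p(s),s)\,ds$, the initial distribution
of the controlled process is
\[
  d\pi_0^*=\frac{\ee^{-\beta H(q,p,0)}}{\mathcal Z(T)}\,
  \E\big(\ee^{-\beta\mathcal W}\,\big|\,q(0)=q,\ p(0)=p\big)\,dq\,dp\,.
\]

\begin{thm}
\label{thm-langevin}
Let $\mathcal U\in C^{2,1}$ solve \eqref{hjb-langevin}, and put
$u^*=-2\sigma^\top\nabla_p\mathcal U$. Suppose that the forward, reverse and
controlled processes are defined on all of $[0,T]$ for almost every initial
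point. Then $\pi_0^*$ is a probability measure. If $(q^R,p^R)$ starts from
$\pi_T^\infty$ and $(q^{u^*},p^{u^*})$ starts from $\pi_0^*$, then
$(q^R(T-s),p^R(T-s))_{s\in[0,T]}$ and $(q^{u^*}(s),p^{u^*}(s))_{s\in[0,T]}$ have
the same law on $C([0,T],\R^n\times\R^n)$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm-brownian} in $\R^{2n}$, with $x=(q,p)$, potential $V=H$,
and the vector field and noise coefficient
\[
  J=\begin{pmatrix}\nabla_pH\\-\nabla_qH\end{pmatrix},\qquad
  \bar\sigma=\begin{pmatrix}0\\ \sigma\end{pmatrix}.
\]
Condition \eqref{standing} holds because $\dv J=0$ and $J\cdot\nabla H=0$. Also
$\nabla\cdot(\bar\sigma\bar\sigma^\top)=0$, because $\gamma$ does not depend on
$p$, and $\bar\sigma^\top\nabla=\sigma^\top\nabla_p$. Hence \eqref{controlled},
\eqref{reverse} and \eqref{hjb} become \eqref{langevin-forward},
\eqref{langevin-reverse} and \eqref{hjb-langevin}, while $\nu_T^\infty$ and
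$\nu_0^*$ become $\pi_T^\infty$ and $\pi_0^*$.
\end{proof}

Remarks~\ref{rmk-hypotheses} and~\ref{rmk-density} carry over under the same
substitution. In particular, Theorem~\ref{thm-langevin} contains Theorem 4 of
Ref.~\onlinecite{zhang}.

\appendix
\section{Zero variance estimator for Jarzynski's equality}
\label{app-jarzynski}

The known zero variance property~\cite{hsz} follows from the same proof, for
both dynamics. In the setting of Theorem~\ref{thm-brownian}, suppose that
$Z(0)=\int\ee^{-\beta V(x,0)}dx$ is finite, and define the free energy difference
by $\ee^{-\beta\Delta F}=Z(T)/Z(0)$. Let $\mathbf P$ be the law of $X$ started
from $Z(0)^{-1}\ee^{-\beta V(x,0)}dx$, and let $\mathbf P^*$ be the law of
$X^{u^*}$ started from $\nu_0^*$. Regard $W$ as a function of the path. By
Theorem~\ref{thm-brownian} and \eqref{first},
\[
  \frac{d\mathbf P^*}{d\mathbf P}=\ee^{-\beta(W-\Delta F)}\,.
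\]
Integrating against $\mathbf P$ gives Jarzynski's equality. Moreover, the
importance sampling estimator $\ee^{-\beta W}\,d\mathbf P/d\mathbf P^*$ equals
the constant $\ee^{-\beta\Delta F}$ almost surely under $\mathbf P^*$.

\end{document}
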